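\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\dk}{\,\mathrm{d}k}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\nn}{|{\mskip-2mu}|{\mskip-2mu}|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the existence and conditional energetic stability of fully localised solitary gravity-capillary water waves}
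\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buffoni, Groves, Sun \& Wahl\'en showed that, when surface tension is strong, the energy of a three-dimensional water wave has a minimiser at each small value of the momentum, the free surface ranging over a ball in $H^3(\R^2)$. The minimisers are subcritical \emph{fully localised solitary waves} and form a conditionally energetically stable set. In this paper we give a short, self-contained proof of their theorem.

We keep the velocity potential in the fluid as an unknown, so that all functionals are local, and use two explicit deformations. Stretching a wave in the transverse direction lowers the ratio of its energy to its momentum, and a preliminary smoothing by a linear semigroup keeps the stretched surface inside the ball. No penalisation, elliptic regularity theory or scaled norms are required. The argument applies to all minimising sequences, without the assumption that they stay away from the boundary of the ball, and includes the borderline Bond number $1/3$.
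\end{abstract}

\section{Introduction}

\subsection{The hydrodynamic problem}

Consider a layer of ideal fluid in irrotational motion over a flat bed, acted upon by gravity and surface tension. In dimensionless variables the fluid occupies the region $\{0<y<1+\eta(x,z,t)\}$, and its velocity potential $\phi$ satisfies
\begin{align}
& \phi_{xx}+\phi_{yy}+\phi_{zz}=0, && 0<y<1+\eta, \label{WW1}\\
& \phi_y=0, && y=0, \label{WW2}\\
& \eta_t=\phi_y-\eta_x\phi_x-\eta_z\phi_z, && y=1+\eta, \label{WW3}\\
& \phi_t=-\frac12|\nabla\phi|^2-\eta
+\bigg[\frac{\beta\eta_x}{\sqrt{1+\eta_x^2+\eta_z^2}}\bigg]_x
+\bigg[\frac{\beta\eta_z}{\sqrt{1+\eta_x^2+\eta_z^2}}\bigg]_z, && y=1+\eta, \label{WW4}
\end{align}
where $\beta$ is the Bond number. A \emph{fully localised solitary wave} with speed $\nu>0$ is a nontrivial solution which depends upon $x$ and $t$ only through $x+\nu t$ and whose profile $\eta$ tends to zero in all horizontal directions. It is called \emph{subcritical} if $\nu<1$.

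For $\beta>1/3$ waves of this kind are predicted by the `lump' solution of the KP-I equation. Their existence was first proved by Groves \& Sun \cite{GS}, and Buffoni, Groves, Sun \& Wahl\'en \cite{BGSW} then obtained them as constrained minimisers of the energy. More recently Gui, Lai, Liu, Wei \& Yang \cite{Gui1,Gui2} constructed waves close to the rescaled lump and proved that they are conditionally orbitally stable, and Groves \& Wahl\'en \cite{GW} gave a related construction for Beltrami flows. These later theories rest upon a reduction to a perturbed KP-I equation and the nondegeneracy of the lump (Liu \& Wei \cite{LW}). They describe individual waves more precisely than \cite{BGSW}, but are not concerned with the minimisation problem. To our knowledge \cite{BGSW} contains the only previous solution of that problem, and the purpose of the present paper is to give a simpler one.

\subsection{Constrained minimisation and conditional energetic stability}

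Write $\Phi=\phi|_{y=1+\eta}$ and let $G(\eta)\Phi$ be the right-hand side of \eqref{WW3}, where $\phi$ is determined from $\Phi$ by \eqref{WW1}, \eqref{WW2}; a precise definition of this \emph{Dirichlet-Neumann operator} is given in Section \ref{Setting}. The energy and momentum
\begin{align*}
\EE(\eta,\Phi) &= \int_{\R^2}\Big\{\frac12\Phi G(\eta)\Phi+\frac12\eta^2+\beta\big[\sqrt{1+\eta_x^2+\eta_z^2}-1\big]\Big\}\dx\dz,\\
\II(\eta,\Phi) &= \int_{\R^2}\eta_x\Phi\dx\dz
\end{align*}
are conserved by \eqref{WW1}--\eqref{WW4}, and $\mathrm{d}\EE=\nu\,\mathrm{d}\II$ is the weak form of the equations for a solitary wave with speed $\nu$ (Zakharov \cite{Z}, Benjamin \& Olver \cite{BO}).

We use the same function spaces as \cite{BGSW}. The surface profile is taken from the ball
$$U=\{\eta\in H^3(\R^2):\|\eta\|_3<M\},\qquad \|\eta\|_s^2:=\int_{\R^2}(1+|k|^2)^s|\hat\eta|^2\dk,$$
and $\Phi$ from the completion $H_\star^{1/2}(\R^2)$ of the Schwartz class in the norm
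$$\|\Phi\|_{\star,1/2}^2:=\int_{\R^2}(1+|k|^2)^{-\frac12}|k|^2|\hat\Phi|^2\dk.$$
For $\mu>0$ define
$$S_\mu=\{(\eta,\Phi)\in U\times H_\star^{1/2}(\R^2):\II(\eta,\Phi)=2\mu\},\qquad c_\mu=\inf_{S_\mu}\EE,$$
and let $D_\mu$ be the set of points in $S_\mu$ at which $\EE=c_\mu$.

\begin{theorem}\label{Main}
Suppose that $\beta\geq1/3$. There are constants $M_0,C_0>0$ and, for each $M\in(0,M_0]$, a number $\mu_0>0$ such that the following statements hold for $0<\mu<\mu_0$.
\begin{itemize}
\item[(i)] The set $D_\mu$ is not empty. Each $(\eta,\Phi)\in D_\mu$ satisfies $\|\eta\|_3^2\leq2C_0\mu$ and is a critical point of $\EE-\nu\II$ for some $\nu\in(0,1)$, that is, a subcritical fully localised solitary wave.
\item[(ii)] Every minimising sequence for $\EE$ over $S_\mu$ has a subsequence which, after suitable translations in $(x,z)$, converges to an element of $D_\mu$ in $H^r(\R^2)\times H_\star^{1/2}(\R^2)$ for each $r\in[0,3)$.
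\end{itemize}
\end{theorem}

\begin{theorem}\label{CES}
Let $\beta$, $M$ and $\mu$ be as in Theorem \ref{Main}, fix $r\in[0,3)$ and write `$\dist$' for the distance in $H^r(\R^2)\times H_\star^{1/2}(\R^2)$. Given $\varepsilon>0$ one can find $\delta>0$ with the following property. If $\EE$ and $\II$ are constant along a curve $(\eta(t),\Phi(t))$, $t\in[0,T]$, in $U\times H_\star^{1/2}(\R^2)$, then
$$\dist((\eta(0),\Phi(0)),D_\mu)<\delta\quad\Rightarrow\quad\dist((\eta(t),\Phi(t)),D_\mu)<\varepsilon,\qquad t\in[0,T].$$
\end{theorem}

The number $\delta$ does not depend upon $T$. Theorem \ref{CES} applies in particular to the solutions of \eqref{WW1}--\eqref{WW4} provided by the well-posedness assumption in \cite{BGSW}; the stability is `conditional' because it is asserted only while the solution exists and its profile remains in $U$.

These theorems contain the main results of \cite{BGSW} (Theorems 1.2 and 1.3 there; for Theorem 1.5 see Remark \ref{J remark} below). They are slightly more general, since that paper assumes that $\beta>1/3$ and treats minimising sequences with $\sup\|\eta_n\|_3<M$.

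\subsection{The minimisation problem}

There are two obstacles to compactness: a minimising sequence may break into widely separated pieces, and it may approach the boundary of $U$, since the energy does not control $\|\eta\|_3$. In \cite{BGSW} the variable $\Phi$ is eliminated, which leaves a nonlocal functional of $\eta$. This functional is penalised following Buffoni \cite{B}, and a possibly infinite iteration of the concentration-compactness principle yields a special minimising sequence. Estimates for that sequence in norms adapted to the KP-I scaling then show that $c_\mu$ is strictly sub-additive.

We instead retain the potential throughout the fluid, as in Luke's variational principle \cite{Luke}. Once the fluid domain has been flattened, the energy and momentum become local functionals $E$ and $I$ of a pair $w=(\eta,u)$ (Section \ref{Setting}). It is then easy to split a minimising sequence into a nonzero weak limit and a remainder (Section \ref{MS}). The remainder tends to zero provided that every wave with less energy than $c_\mu$ has a strictly worse ratio of energy to momentum, that is,
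\begin{equation}
0<E(w)<c_\mu\quad\Rightarrow\quad F(w):=E(w)-\frac{c_\mu}{2\mu}I(w)>0. \label{Key}
\end{equation}
We prove \eqref{Key} in Section \ref{SSA} by combining two observations.
\begin{enumerate}
\item \emph{Stretching.} Replacing $z$ by $z/a$ with $a>1$ multiplies $I$ by $a$ and $E$ by less than $a$. A counterexample to \eqref{Key} can thus be stretched into a wave with momentum $2\mu$ and energy below $c_\mu$. This is a contradiction if the new profile lies in $U$, which is the case when $\|\eta\|_3^2\leq C_0E(w)$.
\item \emph{Smoothing.} Apply the semigroup generated by $-(1-\partial_x^2-\partial_z^2)^2$ to both $\eta$ and $u$. The energy decreases along this flow, and so does $F$ as long as $\|\eta\|_3^2>C_0E(w)$. Any counterexample therefore flows into one which may be stretched.
\end{enumerate}
Theorems \ref{Main} and \ref{CES} are deduced in Section \ref{Stability}.

No result from \cite{BGSW} is assumed, but several of its ideas are used: the flattening, a test function with the KP-I length scales, and the exclusion of vanishing by a lower bound in $W^{1,\infty}(\R^2)$. That paper also bounds $\|\eta\|_3$ at \emph{critical points} by testing the equation with fourth derivatives of $\eta$; our smoothing lemma is a version of this estimate which applies without an equation. The use of dilations to prove strict sub-additivity goes back to Lions \cite{Lions}. Transverse dilations and a (different) regularisation procedure appear in the work of Mari\c{s} \cite{Maris} and Chiron \& Mari\c{s} \cite{CM} on nonlinear Schr\"odinger equations, and Lokharu \& Nilsson \cite{LN} use an anisotropic scaling in their discussion of the nonexistence of fully localised pure gravity waves. The splitting argument is in the style of Brezis \& Lieb \cite{BL}, and the passage from compactness to stability is due to Cazenave \& Lions \cite{CL}.

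\section{The functional-analytic setting}\label{Setting}

Throughout the paper $\beta\geq1/3$ is fixed and $c$ denotes a positive constant which depends only upon $\beta$. The number $M_0\leq1$ is reduced finitely many times, again depending only upon $\beta$, and $M\in(0,M_0]$. We write $\bar U$ for the closure of $U$ in $H^3(\R^2)$, $B_R$ for the disc $\{|(x,z)|<R\}$ and
$$\Sigma=\{(x,y,z):0<y<1\},\qquad\Sigma_R=\{(x,y,z)\in\Sigma:(x,z)\in B_R\}.$$
Integrals over $\Sigma$ and $\R^2$ are taken with respect to Lebesgue measure.

\subsection{The flattened problem}

Let $H_\star^1(\Sigma)$ be the completion of $H^1(\Sigma)$ in the norm $\|u\|_\star=\|\nabla u\|_{L^2(\Sigma)}$. By Poincar\'e's inequality its elements are functions, defined up to an additive constant, which belong to $H^1(\Sigma_R)$ for every $R$.

\begin{proposition}\label{Trace}
The map $u\mapsto u|_{y=1}$ extends to a bounded operator $H_\star^1(\Sigma)\to H_\star^{1/2}(\R^2)$ with a bounded right inverse $Q$.
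\end{proposition}
{\bf Proof.} The minimum of $\int_0^1(|f'|^2+|k|^2|f|^2)\dy$ subject to $f(1)=1$ is $|k|\tanh|k|$, and it is attained at $f=\cosh(|k|y)/\cosh|k|$. Since $|k|\tanh|k|$ is comparable to $(1+|k|^2)^{-\frac12}|k|^2$, both assertions follow by taking the Fourier transform in $(x,z)$.\qed

Write $p=(\eta,\eta_x,\eta_z)$, so that $\|p\|_2=\|\eta\|_3$. For $s\in(2,3]$ the set $W_s=\{\eta\in H^s(\R^2):\|p\|_\infty<\frac12\}$ is open in $H^s(\R^2)$, and we take $M_0$ so small that $\bar U\subset W_3$. The substitution $u(x,y,z)=\phi(x,y(1+\eta),z)$ turns the kinetic energy $\frac12\int|\nabla\phi|^2$ into
\begin{align}
\TT(\eta,u)&=\frac12\int_\Sigma\bigg\{\Big(u_x-\frac{y\eta_xu_y}{1+\eta}\Big)^2+\frac{u_y^2}{(1+\eta)^2}+\Big(u_z-\frac{y\eta_zu_y}{1+\eta}\Big)^2\bigg\}(1+\eta) \label{T}\\
&=\frac12\int_\Sigma A(y,p)\nabla u\cdot\nabla u, \nonumber
\end{align}
where the matrix
$$A(y,p)=\begin{pmatrix}1+\eta&-y\eta_x&0\\[1mm]-y\eta_x&\dfrac{1+y^2(\eta_x^2+\eta_z^2)}{1+\eta}&-y\eta_z\\[3mm]0&-y\eta_z&1+\eta\end{pmatrix}$$
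is smooth and uniformly positive definite for $y\in[0,1]$, $|p|\leq\frac12$. The potential energy is
\begin{equation}
\KK(\eta)=\int_{\R^2}V(p),\qquad V(p)=\frac12\eta^2+\beta\big[\sqrt{1+\eta_x^2+\eta_z^2}-1\big]. \label{K}
\end{equation}
For $w=(\eta,u)\in W_s\times H_\star^1(\Sigma)$ we define
$$E(w)=\TT(\eta,u)+\KK(\eta),\qquad I(w)=\II(\eta,u|_{y=1}).$$
The functional $E$ is smooth because $\eta\mapsto p$ is bounded from $H^s(\R^2)$ into $L^2\cap L^\infty$. The functional $I$ is bilinear, and Plancherel's theorem and Proposition \ref{Trace} give
\begin{equation}
|I(\eta,u)|\leq\|\eta\|_{1/2}\|u|_{y=1}\|_{\star,1/2}\leq c\|\eta\|_{1/2}\|u\|_\star. \label{I bound}
\end{equation}

Let us relate $E$ to $\EE$. Among the functions with trace $\Phi\in H_\star^{1/2}(\R^2)$ there is a unique minimiser $H(\eta)\Phi=Q\Phi+u_0$ of $\TT(\eta,\cdot)$. Here $u_0$ has zero trace and is found by applying the Lax-Milgram lemma to the equation
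$$\int_\Sigma A(y,p)\nabla(Q\Phi+u_0)\cdot\nabla v=0\quad\mbox{for all $v\in H_\star^1(\Sigma)$ with $v|_{y=1}=0$},$$
which is the weak form of \eqref{WW1}, \eqref{WW2}. Inversion of bounded operators is a smooth operation, so $H(\eta)$ depends smoothly upon $\eta\in W_s$. The Dirichlet-Neumann operator is defined by Green's formula
$$\int_{\R^2}v|_{y=1}\,G(\eta)\Phi=\int_\Sigma A(y,p)\nabla(H(\eta)\Phi)\cdot\nabla v,\qquad v\in H_\star^1(\Sigma),$$
whose left-hand side is a duality pairing. It is coercive and hence an isomorphism from $H_\star^{1/2}(\R^2)$ onto its dual (in \cite{BGSW} the same identity is used to define its inverse). We thus have Dirichlet's principle
\begin{equation}
\EE(\eta,\Phi)=E(\eta,H(\eta)\Phi)=\min\{E(\eta,u):u|_{y=1}=\Phi\}. \label{Dirichlet}
\end{equation}
In particular $\EE$ is smooth on $W_s\times H_\star^{1/2}(\R^2)$ and
\begin{equation}
c_\mu=\inf\{E(w):w\in U\times H_\star^1(\Sigma),\ I(w)=2\mu\}. \label{Local problem}
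\end{equation}

\subsection{The functionals $E$ and $I$}

Separating the quadratic part of $E$, we write
\begin{equation}
E(w)=\frac12\nn w\nn^2+\int_\Sigma\Big\{\frac12B(y,p)\nabla u\cdot\nabla u+b(p)\Big\}, \label{Expansion}
\end{equation}
where
$$\nn w\nn^2=\|u\|_\star^2+\int_{\R^2}(\eta^2+\beta\eta_x^2+\beta\eta_z^2).$$
The functions $B=A-\mathrm{Id}$ and $b$ are smooth, with $B=O(|p|)$ and $b=O(|p|^4)$. It follows that
\begin{equation}
\Big|E(w)-\frac12\nn w\nn^2\Big|\leq c\|p\|_\infty\nn w\nn^2 \label{Nearly quadratic}
\end{equation}
and, after reducing $M_0$, that
\begin{equation}
\TT(\eta,u)\geq\frac14\|u\|_\star^2,\qquad\KK(\eta)\geq c\|\eta\|_1^2,\qquad E(w)\geq\frac14\nn w\nn^2 \label{Coercive}
\end{equation}
for $w\in\bar U\times H_\star^1(\Sigma)$. The next result explains the hypothesis $\beta\geq1/3$.

\begin{proposition}
Each $w=(\eta,u)\in H^1(\R^2)\times H_\star^1(\Sigma)$ satisfies
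\begin{equation}
I(w)=\int_\Sigma(y\eta_xu_y-\eta u_x) \label{Local I}
\end{equation}
and
\begin{equation}
\frac12\nn w\nn^2-I(w)=\frac12\int_\Sigma\Big\{(u_x+\eta)^2+(u_y-y\eta_x)^2+u_z^2+(\beta-\tfrac13)\eta_x^2+\beta\eta_z^2\Big\}\geq0. \label{Squares}
\end{equation}
\end{proposition}
{\bf Proof.} For $u\in H^1(\Sigma)$ one has $I(w)=\int_\Sigma(y\eta_xu)_y=\int_\Sigma(y\eta_xu_y+\eta_xu)$. An integration by parts in $x$ yields \eqref{Local I}, which extends to $H_\star^1(\Sigma)$ by density. To obtain \eqref{Squares}, expand the squares and note that $\int_0^1y^2\dy=\frac13$.\qed

It follows from \eqref{Coercive} and \eqref{Squares} that $c_\mu\geq\mu$. The following upper bound is proved in the Appendix by evaluating $E$ and $I$ at an explicit test function.

\begin{lemma}\label{Test}
There exists $\mu_0>0$, depending upon $\beta$ and $M$, such that $c_\mu<2\mu$ for $0<\mu<\mu_0$.
\end{lemma}

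We henceforth suppose that $0<\mu<\mu_0$.

\section{Minimising sequences}\label{MS}

In this section $\{w_n\}=\{(\eta_n,u_n)\}$ is a minimising sequence for problem \eqref{Local problem}, and $p_n=(\eta_n,\eta_{nx},\eta_{nz})$. The sequence is bounded in $H^3(\R^2)\times H_\star^1(\Sigma)$ by \eqref{Coercive} and the definition of $U$. We first show that it does not vanish.

\begin{lemma}\label{Nonvanishing}
After horizontal translations and passage to a subsequence, $\{w_n\}$ converges weakly in $H^3(\R^2)\times H_\star^1(\Sigma)$ to a limit $w=(\eta,u)$ with $\eta\in\bar U\setminus\{0\}$, and $p_n\to p$ locally uniformly.
\end{lemma}
{\bf Proof.} Inequalities \eqref{Squares}, \eqref{Nearly quadratic} and \eqref{Coercive} show that
$$2\mu=I(w_n)\leq\frac12\nn w_n\nn^2\leq(1+c\|p_n\|_\infty)E(w_n).$$
Since $E(w_n)\to c_\mu<2\mu$ we find that $\liminf\|p_n\|_\infty>0$, and we translate $w_n$ so that $\liminf|p_n(0,0)|>0$. Now extract a weakly convergent subsequence. The compactness of the restriction $H^3(\R^2)\to C^1(\bar B_R)$ implies that $p_n\to p$ locally uniformly, whence $p(0,0)\neq0$.\qed

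We work with this subsequence and set $\zeta_n=\eta_n-\eta$, $v_n=u_n-u$. Because $\eta\neq0$ and $\|\zeta_n\|_3^2=\|\eta_n\|_3^2-\|\eta\|_3^2+o(1)$, we may assume that $\zeta_n\in U$ for all $n$.

\begin{lemma}\label{Splitting}\hspace{1cm}
\begin{itemize}
\item[(i)] The energy satisfies $E(w_n)=E(w)+\KK(\zeta_n)+\TT(\eta_n,v_n)+o(1)$.
\item[(ii)] There is a sequence $\{\tilde w_n\}\subset U\times H_\star^1(\Sigma)$ such that
$$E(w_n)\geq E(w)+E(\tilde w_n)+o(1),\qquad I(w_n)=I(w)+I(\tilde w_n)+o(1).$$
\end{itemize}
\end{lemma}
{\bf Proof.} (i) The functions $q_n=p_n-p$ are bounded in $L^2(\R^2)$ and tend to zero locally uniformly, so that $|q_n|\rightharpoonup0$ in $L^2(\R^2)$. Since $V(0)=0$ and the second derivatives of $V$ are bounded,
$$|\KK(\eta_n)-\KK(\eta)-\KK(\zeta_n)|\leq\int_{\R^2}|V(p+q_n)-V(p)-V(q_n)|\leq c\int_{\R^2}|p||q_n|\to0.$$
Moreover $A(y,p_n)\nabla u\to A(y,p)\nabla u$ in $L^2(\Sigma)$ by dominated convergence, while $\nabla v_n\rightharpoonup0$. Hence
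$$\TT(\eta_n,u_n)-\TT(\eta_n,v_n)=\frac12\int_\Sigma A(y,p_n)\nabla u\cdot(\nabla u+2\nabla v_n)\to\TT(\eta,u).$$

(ii) In order to replace $\eta_n$ by $\zeta_n$ in $\TT(\eta_n,v_n)$ we cut $v_n$ off near the origin. Normalise $v_n$ to have mean zero over $\Sigma_1$. Poincar\'e's inequality and Rellich's theorem show that $v_n\to0$ in $L^2(\Sigma_R)$ for each $R$. We can therefore choose $R_n\to\infty$ so slowly that
$$\|v_n\|_{L^2(\Sigma_{R_n+1})}+\|q_n\|_{L^2(B_{R_n+1})}\to0.$$
Let $\chi_n:\R^2\to[0,1]$ be a smooth function with $|\nabla\chi_n|\leq2$ which vanishes in $B_{R_n}$ and equals one outside $B_{R_n+1}$, and define $\tilde w_n=(\zeta_n,\chi_nv_n)$. The function $\chi_nv_n$ belongs to $H_\star^1(\Sigma)$, since it differs from $v_n$ by an element of $H^1(\Sigma)$, and
$$\|\nabla(\chi_nv_n)-\chi_n\nabla v_n\|_{L^2(\Sigma)}\to0.$$
The function $p\in H^2(\R^2)$ tends to zero at infinity, so that $|A(y,q_n)-A(y,p_n)|\leq c|p|$ converges to zero uniformly on the support of $\chi_n$. Consequently
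$$\TT(\tilde w_n)=\frac12\int_\Sigma\chi_n^2A(y,p_n)\nabla v_n\cdot\nabla v_n+o(1)\leq\TT(\eta_n,v_n)+o(1),$$
and the inequality for $E$ follows from part (i).

Finally, $I(w_n)=I(w)+I(\zeta_n,v_n)+o(1)$ because $I$ is a bounded bilinear form, and \eqref{Local I} gives
$$|I(\zeta_n,v_n)-I(\tilde w_n)|\leq c\|q_n\|_{L^2(B_{R_n+1})}\|(1-\chi_n)v_n\|_\star\to0,$$
which proves the assertion for $I$.\qed

\section{A substitute for strict sub-additivity}\label{SSA}

We now prove \eqref{Key}. Recall that
$$F=E-\kappa I,\qquad\kappa:=\frac{c_\mu}{2\mu}\in(0,1).$$
The first step is to record the effect of stretching a wave in the transverse direction.

\begin{proposition}\label{Stretching}
Suppose that $w=(\eta,u)\in\bar U\times H_\star^1(\Sigma)$ with $\eta\neq0$ and that $a>1$. The pair $w_a=(\eta_a,u_a)$ given by $\eta_a(x,z)=\eta(x,z/a)$, $u_a(x,y,z)=u(x,y,z/a)$ satisfies
$$I(w_a)=aI(w),\qquad E(w_a)<aE(w),\qquad\|\eta_a\|_3^2\leq a\|\eta\|_3^2.$$
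\end{proposition}
{\bf Proof.} Changing variable multiplies each integral by $a$ and each $z$-derivative by $a^{-1}$. This gives the first and third assertions. Apart from the overall factor $a$, the only changes in $E$ are that the third square in \eqref{T} and the term $\eta_z^2$ in \eqref{K} are multiplied by $a^{-2}$. The resulting inequality is strict because a nonzero function in $L^2(\R^2)$ cannot be independent of $z$.\qed

To control the growth of $\|\eta\|_3$ we smooth $w$ before stretching it. Let $\Lambda=1-\partial_x^2-\partial_z^2$ and define
$$w^\tau=(\eta^\tau,u^\tau)=(\e^{-\tau\Lambda^2}\eta,\e^{-\tau\Lambda^2}u),\qquad\tau\geq0.$$
Here $\e^{-\tau\Lambda^2}$ is the Fourier multiplier in $(x,z)$ with symbol $\e^{-\tau(1+|k|^2)^2}\in(0,\e^{-\tau}]$; it commutes with $\nabla$ and hence acts on $H_\star^1(\Sigma)$. Plancherel's theorem shows that the curve $\tau\mapsto w^\tau$ in $H^3(\R^2)\times H_\star^1(\Sigma)$ is continuous for $\tau\geq0$, is smooth for $\tau>0$ and tends to zero as $\tau\to\infty$. Furthermore $\|\eta^\tau\|_3\leq\|\eta\|_3$, and $w^\tau\neq0$ whenever $w\neq0$.

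\begin{lemma}\label{Smoothing}
There is a constant $C_0$, depending only upon $\beta$, such that the following statements hold for each nonzero $w\in\bar U\times H_\star^1(\Sigma)$.
\begin{itemize}
\item[(i)] The function $\tau\mapsto E(w^\tau)$ is strictly decreasing.
\item[(ii)] If $F(w)\leq0$, there exists $\tau\geq0$ with $F(w^\tau)\leq0$ and $\|\eta^\tau\|_3^2\leq C_0E(w^\tau)$.
\end{itemize}
\end{lemma}
{\bf Proof.} We compute derivatives at a fixed $\tau>0$, omitting the superscript from the notation.

(i) The inner product of $H^2(\R^2)$ is $\langle f,g\rangle_2=\int_{\R^2}\Lambda f\cdot\Lambda g$. Since $\partial_\tau p=-\Lambda^2p$ and $\partial_\tau\nabla u=-\Lambda^2\nabla u$, differentiating \eqref{Expansion} yields
\begin{equation}
\frac{\mathrm{d}E}{\mathrm{d}\tau}=-\nn\Lambda w\nn^2-\int_0^1\Big\{\langle B\nabla u,\nabla u\rangle_2+\big\langle\tfrac12B_p\nabla u\cdot\nabla u+b_p,p\big\rangle_2\Big\}\dy, \label{dE}
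\end{equation}
in which the subscript $p$ denotes the gradient with respect to $p$ and the inner products are taken for fixed $y$. Note that
\begin{equation}
\nn\Lambda w\nn^2\geq\int_0^1\|\nabla u\|_2^2\dy+\frac13\|\eta\|_3^2. \label{Dissipation}
\end{equation}

The space $H^2(\R^2)$ is an algebra which is embedded in $L^\infty(\R^2)\cap W^{1,4}(\R^2)$. By the chain rule, each smooth function $f$ with $f(y,0)=0$ therefore satisfies $\|f(y,p)\|_2\leq c_f\|p\|_2$ for $y\in[0,1]$ and $\eta\in\bar U$. We apply this estimate to $B$, to $B_p(y,p)-B_p(y,0)$ and to the matrix $N(p)=\int_0^1b_{pp}(sp)\,\mathrm{d}s$, for which $b_p=N(p)p$. The result is that
$$\|B\nabla u\|_2\leq c\|p\|_2\|\nabla u\|_2,\qquad\|B_p\nabla u\cdot\nabla u\|_2\leq c\|\nabla u\|_2^2,\qquad\|b_p\|_2\leq c\|p\|_2^2.$$
Since $\|p\|_2=\|\eta\|_3\leq M_0$, the modulus of the integral in \eqref{dE} is at most
$$c\|p\|_2\Big(\int_0^1\|\nabla u\|_2^2\dy+\|p\|_2^2\Big)\leq cM_0\nn\Lambda w\nn^2.$$
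(No smallness of $u$ is needed here.) Reducing $M_0$ for the last time, we conclude that
\begin{equation}
\frac{\mathrm{d}E}{\mathrm{d}\tau}\leq-\frac12\nn\Lambda w\nn^2<0. \label{E decreases}
\end{equation}

(ii) It follows from \eqref{Local I} that $\mathrm{d}I/\mathrm{d}\tau=-2I(\Lambda w)$. Using \eqref{I bound} and interpolation, we find that
$$\Big|\frac{\mathrm{d}I}{\mathrm{d}\tau}\Big|\leq c\|\eta\|_{5/2}\|\Lambda u\|_\star\leq c\|\eta\|_0^{1/6}\|\eta\|_3^{5/6}\nn\Lambda w\nn.$$
Suppose that $\|\eta\|_3^2>C_0E(w)$. Because $E(w)\geq\frac12\|\eta\|_0^2$ we then have $\|\eta\|_0^2\leq2C_0^{-1}\|\eta\|_3^2$, so that by \eqref{Dissipation}
$$\Big|\frac{\mathrm{d}I}{\mathrm{d}\tau}\Big|\leq cC_0^{-1/12}\nn\Lambda w\nn^2\leq\frac14\nn\Lambda w\nn^2$$
for a sufficiently large choice of $C_0$. In view of \eqref{E decreases} and $0<\kappa<1$, we have shown that
$$\|\eta^\tau\|_3^2>C_0E(w^\tau)\quad\Rightarrow\quad\frac{\mathrm{d}}{\mathrm{d}\tau}F(w^\tau)<0,\qquad\tau>0.$$
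The inequality on the left cannot hold for all $\tau\geq0$, since $F(w^\tau)$ would then decrease strictly from $F(w)\leq0$ to its limit $F(0)=0$. The smallest $\tau\geq0$ at which it fails has the required properties.\qed

We now reduce $\mu_0$ so that $2C_0\mu_0\leq M^2$, whence $C_0c_\mu<2C_0\mu<M^2$.

\begin{theorem}\label{Gap}
Suppose that $w=(\eta,u)\in\bar U\times H_\star^1(\Sigma)$.
\begin{itemize}
\item[(i)] If $0<E(w)<c_\mu$, then $F(w)>0$.
\item[(ii)] If $E(w)=c_\mu$ and $F(w)\leq0$, then $\|\eta\|_3^2\leq2C_0\mu$, and in particular $\eta\in U$.
\end{itemize}
\end{theorem}
{\bf Proof.} Assume that $0<E(w)\leq c_\mu$ and $F(w)\leq0$. Both assertions follow once we have shown that $E(w)=c_\mu$ and $\|\eta\|_3^2\leq C_0c_\mu$.

Choose $\tau$ as in Lemma \ref{Smoothing}(ii). Then $\|\eta^\tau\|_3^2\leq C_0E(w^\tau)\leq C_0c_\mu$ and $\kappa I(w^\tau)\geq E(w^\tau)>0$, so that $\eta^\tau\in U\setminus\{0\}$ and the number $a=2\mu/I(w^\tau)$ is positive, with
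$$aE(w^\tau)\leq a\kappa I(w^\tau)=c_\mu.$$
If $a>1$, Proposition \ref{Stretching} gives a pair with momentum $2\mu$ and energy strictly less than $c_\mu$. Its profile belongs to $U$ because $a\|\eta^\tau\|_3^2\leq C_0aE(w^\tau)\leq C_0c_\mu<M^2$, and this contradicts \eqref{Local problem}.

Hence $a\leq1$. The pair $(\eta^\tau,au^\tau)$ is admissible in \eqref{Local problem}, so that
$$c_\mu\leq E(\eta^\tau,au^\tau)\leq E(w^\tau)\leq E(w)\leq c_\mu.$$
Equality therefore holds throughout. Lemma \ref{Smoothing}(i) now shows that $\tau=0$, and thus $\|\eta\|_3^2\leq C_0c_\mu$.\qed

\section{Conditional energetic stability}\label{Stability}

We first solve the local problem \eqref{Local problem} and then return to the variables $(\eta,\Phi)$.

\begin{theorem}\label{Compactness}
Up to horizontal translations and passage to a subsequence, every minimising sequence $\{w_n\}$ for \eqref{Local problem} converges to a minimiser in $H^r(\R^2)\times H_\star^1(\Sigma)$ for each $r\in[0,3)$.
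\end{theorem}
{\bf Proof.} Let $w$ and $\tilde w_n$ be given by Lemmata \ref{Nonvanishing} and \ref{Splitting}. Lemma \ref{Splitting}(ii) shows that
$$0<E(w)\leq c_\mu,\qquad\limsup_{n\to\infty}E(\tilde w_n)\leq c_\mu-E(w)<c_\mu.$$
For large $n$ we therefore have $F(\tilde w_n)\geq0$, either by Theorem \ref{Gap}(i) or because $\tilde w_n=0$. On the other hand
$$F(w)+F(\tilde w_n)\leq F(w_n)+o(1)=o(1),$$
so that $F(w)\leq0$. Theorem \ref{Gap} now implies that $E(w)=c_\mu$ and $\eta\in U$.

It follows from Lemma \ref{Splitting}(i) that $\KK(\zeta_n)+\TT(\eta_n,v_n)\to0$, and from \eqref{Coercive} that $w_n\to w$ in $H^1(\R^2)\times H_\star^1(\Sigma)$. In particular $I(w)=2\mu$, so that $w$ is a minimiser. Since $\{\eta_n\}$ is bounded in $H^3(\R^2)$, it converges in $H^r(\R^2)$ for all $r<3$ by interpolation.\qed

\noindent{\bf Proof of Theorem \ref{Main}.} (ii) Let $\{(\eta_n,\Phi_n)\}$ be a minimising sequence for $\EE$ over $S_\mu$. By \eqref{Dirichlet} the sequence $\{(\eta_n,H(\eta_n)\Phi_n)\}$ is minimising for \eqref{Local problem}; let $w=(\eta,u)$ be the limit supplied by Theorem \ref{Compactness}. Taking traces, we find that the corresponding translates of $(\eta_n,\Phi_n)$ converge to $(\eta,u|_{y=1})\in S_\mu$. This point belongs to $D_\mu$ because $\EE(\eta,u|_{y=1})\leq E(w)=c_\mu$.

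(i) Part (ii) shows that $D_\mu$ is not empty. Take any $(\eta,\Phi)\in D_\mu$ and set $u=H(\eta)\Phi$, $w=(\eta,u)$. Then $E(w)=c_\mu$ and $F(w)=0$, so that $\|\eta\|_3^2\leq2C_0\mu$ by Theorem \ref{Gap}(ii). Since $U$ is open and $\mathrm{d}\II[\eta,\Phi](0,\Phi)=2\mu\neq0$, there is a Lagrange multiplier $\nu$ with $\mathrm{d}\EE[\eta,\Phi]=\nu\,\mathrm{d}\II[\eta,\Phi]$. Evaluating this equation at $(0,\Phi)$ gives $\nu=\TT(w)/\mu>0$. The function
$$s\mapsto F(\eta,su)=\KK(\eta)+s^2\TT(w)-sc_\mu$$
vanishes at $s=1$ and is positive for $s\in(0,1)$ by Theorem \ref{Gap}(i). Its derivative at $s=1$ is therefore non-positive, that is $2\TT(w)\leq c_\mu$, and we conclude that $\nu\leq\kappa<1$.\qed

\noindent{\bf Proof of Theorem \ref{CES}.} If the theorem fails, there are $\varepsilon>0$ and points $(\eta_{0,n},\Phi_{0,n})$, $(\eta_n,\Phi_n)$ in $U\times H_\star^{1/2}(\R^2)$ which have the same energy and the same momentum $2\mu_n$, and satisfy
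$$\dist((\eta_{0,n},\Phi_{0,n}),D_\mu)\to0,\qquad\dist((\eta_n,\Phi_n),D_\mu)\geq\varepsilon.$$
Theorem \ref{Main}(ii) applies to any sequence in $D_\mu$. After translating and passing to a subsequence we may thus assume that $\{(\eta_{0,n},\Phi_{0,n})\}$ converges to a point of $D_\mu$ in $H^r(\R^2)\times H_\star^{1/2}(\R^2)$. As $\{\eta_{0,n}\}$ is bounded in $H^3(\R^2)$, the convergence also holds in $H^{5/2}(\R^2)\times H_\star^{1/2}(\R^2)$, where $\EE$ and $\II$ are continuous. Hence $\EE(\eta_n,\Phi_n)\to c_\mu$ and $\mu_n\to\mu$.

The sequence $\{\Phi_n\}$ is bounded in $H_\star^{1/2}(\R^2)$ by \eqref{Dirichlet}, \eqref{Coercive} and Proposition \ref{Trace}, and the kinetic energy is quadratic in $\Phi$. The points $(\eta_n,(\mu/\mu_n)\Phi_n)$ therefore form a minimising sequence in $S_\mu$ whose distance from $(\eta_n,\Phi_n)$ tends to zero. By Theorem \ref{Main}(ii) and the translation invariance of $D_\mu$, its distance from $D_\mu$ tends to zero along a subsequence, which is a contradiction.\qed

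\begin{remark}\label{J remark}
Theorem 1.5 of \cite{BGSW} is the counterpart of Theorem \ref{Main} for the reduced functional
$$\JJ_\mu(\eta)=\min\{\EE(\eta,\Phi):\II(\eta,\Phi)=2\mu\}=\KK(\eta)+\frac{\mu^2}{\LL(\eta)},\qquad\LL(\eta)=\frac12\int_{\R^2}\eta_xG(\eta)^{-1}\eta_x,$$
which is smooth on $U\setminus\{0\}$. Pairing each term of a minimising sequence for $\JJ_\mu$ with its optimal $\Phi$ gives a minimising sequence for $\EE$ over $S_\mu$. By Theorem \ref{Main}(ii) a subsequence of translates converges in $H^r(\R^2)$, $r<3$, to a minimiser, and hence a critical point, of $\JJ_\mu$ in the open set $U\setminus\{0\}$.
\end{remark}

\begin{remark}
The strict sub-additivity of $c_\mu$ was not needed, but it follows a posteriori. Let $0<\mu'<\mu<\mu_0$. Multiplying the potential of a minimiser for $c_\mu$ by $\mu'/\mu$ shows that $c_{\mu'}<c_\mu$. Applying Theorem \ref{Gap}(i) to a minimiser for $c_{\mu'}$ then gives $c_{\mu'}/\mu'>c_\mu/\mu$, so that $c_{\mu_1+\mu_2}<c_{\mu_1}+c_{\mu_2}$ for $\mu_1,\mu_2>0$ with $\mu_1+\mu_2<\mu_0$.
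\end{remark}

\section*{Appendix: Proof of Lemma \ref{Test}}

Choose $\psi=\psi(X,Z)\in C_0^\infty(\R^2)$ with $\int_{\R^2}\psi_X^3<0$. Multiplying $\psi$ by a large constant, we may assume that
$$P:=\frac12\int_{\R^2}\Big\{(\beta-\tfrac13)\psi_{XX}^2+\psi_Z^2+\psi_X^3\Big\}\,\mathrm{d}X\,\mathrm{d}Z<0.$$
For small $\gamma>0$ set $(X,Z)=(\gamma x,\gamma^2z)$ and define $w=(\eta,u)$ by
$$\eta=\gamma^2\psi_X,\qquad u=-\gamma\psi+\frac12\gamma^3y^2\psi_{XX}.$$
Then $\|\eta\|_3^2=O(\gamma)$, so that $\eta\in U$ for small $\gamma$, and
$$\eta_x=\gamma^3\psi_{XX},\quad\eta_z=O(\gamma^4),\quad u_x=-\eta+O(\gamma^4),\quad u_y=y\eta_x,\quad u_z=-\gamma^3\psi_Z+O(\gamma^5)$$
uniformly over $\Sigma$. The expressions in braces in \eqref{Squares} and \eqref{Expansion} are therefore respectively
$$\gamma^6\big((\beta-\tfrac13)\psi_{XX}^2+\psi_Z^2\big)+O(\gamma^8)\qquad\mbox{and}\qquad\frac12\eta u_x^2+O(\gamma^8)=\frac12\gamma^6\psi_X^3+O(\gamma^8).$$
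All terms vanish for $(X,Z)$ outside the support of $\psi$, and $\mathrm{d}x\dz=\gamma^{-3}\,\mathrm{d}X\,\mathrm{d}Z$. It follows from \eqref{Expansion}, \eqref{Squares} and \eqref{Local I} that
$$E(w)-I(w)=\gamma^3P+O(\gamma^5),\qquad I(w)=\gamma\|\psi_X\|_0^2+O(\gamma^3).$$
Since $I(w)$ is continuous in $\gamma$, for each sufficiently small $\mu>0$ there exists $\gamma=O(\mu)$ with $I(w)=2\mu$. For this value of $\gamma$ we have $c_\mu\leq E(w)<I(w)=2\mu$.\qed

\end{document}
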